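\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Exact and Non-Unique Scale-Free Structures in Heterogeneous Ad-Hoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sarshar and Roychowdhury introduced a preferentially grown network whose node classes differ in attraction, stability, responsiveness and population, and estimated the power-law exponent of each class by mean-field arguments in special cases. This paper treats all four kinds of heterogeneity together, with proofs. Almost surely, the numbers of links between classes follow a closed rate equation. Whenever they converge, the degree distribution of each class converges too, and its exponent is given by the leading eigenvalue of an explicit matrix. For uniform attraction this yields a closed formula, which corrects the earlier equations. The limit is unique if attraction is uniform, if lifetimes are uniform, or if lost links are never or always replaced. For every other choice of replacement probabilities, there are parameters for which {\em the exponents are random}: the same protocol, run from the same initial graph, can give a class an exponent arbitrarily close to $2$ or an arbitrarily large one. With three classes, the mean degrees can fail to converge at all.
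\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The members of a peer-to-peer (P2P) network are not alike. Some stay for days and others for minutes, some turn down connections, and some replace every link they lose. A protocol designer would like to predict from such local habits which members become hubs.

Sarshar and Roychowdhury \cite{SR05} proposed a model for this question. They regarded the power-law (PL) exponent of each class as a function of the local parameters, and worked out two special families in a mean-field approximation. The fully heterogeneous case was left unsolved. Here we determine its exponents, and find that {\em in general they are not a function of the parameters}.

\subsection{Dynamical Model and Results}

Nodes of class $q$ arrive at rate $s_q$ and leave at rate $c_q$. They accept a preferential request with probability $d_q$ and replace a lost link with probability $n_q$. We put $\mu_q=c_q/(s_q-c_q)$ and obtain the following results.

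(i) {\em Exponents for arbitrary parameters} (Theorems \ref{t1} and \ref{t2}). The link densities between classes almost surely follow Eq.~(\ref{ode}). If they converge, class $p$ has exponent
\[
\gamma_p=1+(1+\mu_p)/\beta_p ,
\]
where $\beta_p$ is the leading eigenvalue of the matrix (\ref{M}). If $\beta_p\le0$, there is no power law.

(ii) {\em Explicit solutions} (Theorem \ref{t3}). The stationary state is unique if the $d_q$ are equal, if the $\mu_q$ are equal, if all $n_q=0$, or if all $n_q=1$. For equal $d_q$,
\[
\gamma_p=1+\frac{2(1+\mu_p)}{1+2n_p\bar\mu},
\]
where $\bar\mu$ solves one monotone scalar equation. Convergence is almost sure on an open set of fully heterogeneous parameters.

(iii) {\em Random exponents} (Theorem \ref{t4}). For every responsiveness vector other than $(0,\dots,0)$ and $(1,\dots,1)$, there is an open set of the remaining parameters on which two different limits both have positive probability.

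(iv) {\em Non-convergence} (Theorem \ref{t5}). On an open set of three-class models, the mean degrees fail to converge with positive probability.

\subsection{Approach and a Preview of the Difficulties}

When lifetimes differ, the rate at which a node loses links depends on who its neighbors are. We therefore track links by the classes of {\em both} ends, and replace the degree of a node by a vector that counts its neighbors in each class. This vector evolves as a multitype branching process.

The main technical obstacle is that deleting one hub changes many links at once. Exponents can be arbitrarily close to $2$, so no bound on the variance of the degrees is available. We control a moment of order $1+\epsilon$ instead, and show that the network recovers from every configuration with large hubs.

\subsection{Prior Work}

The single-class compensation protocol is from Ref.~\cite{SR04}. Uniform deletion was analyzed rigorously in related single-class models \cite{CFV,CL}, and by master equations in Ref.~\cite{MGN}. Unequal attraction without deletion is the fitness model \cite{BB,BCDR}. Kong, Sarshar and Roychowdhury \cite{KSR} added uniform deletion to it at mean-field level. Jaswani {\em et al.}\ \cite{JSNK} recently studied two groups with different removal rates, using an affine kernel and no compensation. Their analysis is also mean-field, and assumes that the classes of neighbors are uncorrelated. The rigorous multitype theories of Refs.~\cite{Jordan,Ros,BHHL,BBC} concern networks without deletion.

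Random limits and cycling are known for preferential attachment in which a newcomer {\em takes its type from its neighbors} \cite{AMR,HJ}. Here classes are assigned independently and the class proportions are deterministic, so the mechanism is different.

We borrow several standard ideas. Stochastic approximation \cite{Ben} is applied to attachment models in Refs.~\cite{Jordan,AMR,HJ}. Describing a degree distribution by a process stopped at an exponential time is familiar from Ref.~\cite{RTV}. We also use Volterra's Lyapunov function $x-1-\ln x$ and singular perturbation theory \cite{Khalil}.

\subsection{Organization of the paper}

Section \ref{model} specifies the model. Section \ref{rate} derives and justifies the rate equation, and Section \ref{deg} finds the degree distributions. Section \ref{uniq} solves the families with a unique state. Section \ref{phases} establishes coexisting phases and non-convergence. Section \ref{conc} discusses protocol design and what remains open.

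\section{Model Parameters}\label{model}

There are $Q$ classes, and $m\ge1$ is an integer. The parameters satisfy
\[
\sum_q s_q=1,\qquad 0<c_q<s_q,\qquad 0<d_q\le1,\qquad 0\le n_q\le 1 .
\]
Only the ratios of the $d_q$ matter. The process starts from any finite loopless multigraph with classed nodes. The graph $G_{t+1}$ is obtained from $G_t$ as follows.

(i) {\em Deletion.} Independently for each $q$, with probability $c_q$, a uniformly chosen node of class $q$ (if there is one) is removed with its links.

(ii) {\em Addition.} A new node arrives, of class $q$ with probability $s_q$, and issues $m$ requests.

(iii) {\em Compensation.} For each link it lost, a surviving node of class $q$ independently issues a request with probability $n_q$.

(iv) {\em Linking.} Each request independently picks a node of $G_t$, with probability proportional to its degree in $G_t$ times its acceptance probability. This is the outcome of retrying until a request is accepted. The request becomes a link unless it picks its own sender or a node removed in this step. If $G_t$ has no links, the pick is uniform.

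This is the model of Ref.~\cite{SR05}, with the order of events within a step made explicit and with $n_q$ a probability, as it is first defined there. Table \ref{nom} collects the notation.

\begin{table}[h]
\caption{Nomenclature. We write $i\in p$ if node $i$ has class $p$.}\label{nom}
\begin{tabular}{|c|l|l|}
\hline
Variable & Definition & Relation\\ \hline
$\mu_q$ & departure rate of a node per unit of $\ln t$ & $c_q/(s_q-c_q)$; $\mu_*=\max_q\mu_q$\\
$\nu_q$ & probability of not compensating & $1-n_q$\\
$k_{iq}$, $k_i$ & links from node $i$ to class $q$; degree of $i$ & $k_i=\sum_qk_{iq}$\\
$E=(e_{pq})$ & symmetric matrix of link densities & $e_{pq}=t^{-1}\sum_{i\in p}k_{iq}$\\
$\ell_p$, $L$ & degree densities & $\ell_p=\sum_qe_{pq}$, $L=\sum_p\ell_p$\\
$\delta_p$ & probability that a request picks class $p$ & $d_p\ell_p/Z$, $Z=\sum_qd_q\ell_q$\\
$a_p$ & rate of requests issued by class $p$ & $ms_p+n_p(E\mu)_p$\\
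$u$ & requests per unit of attraction & $\sum_pa_p/Z$\\
$W_t$ & concentration of links on hubs & $\sum_i(k_i/t)^2$\\ \hline
\end{tabular}
\end{table}

The number of links grows by at most $m$ per step, so $L(t)\le3m$ for large $t$. The class sizes $N_q(t)$ are random walks with drift $s_q-c_q$. Call $t$ {\em typical} if $|N_q(t)-(s_q-c_q)t|\le t^{2/3}$ for all $q$. By Hoeffding's inequality, all large $t$ are typical almost surely. After a typical time $t$, with probability $1-o(1)$, the deviation is at most $2j^{2/3}$ at all later times $j$.

\section{Fully Heterogeneous Dynamics}\label{rate}

In this section the $d_q$ may also be smooth functions of $E$, bounded above and below by positive constants. This generality is used in Sec.~\ref{steer}.

\subsection{Rate Equation Formulation}

With a dot denoting $d/d\tau$, where $\tau=\ln t$, the rate equation is
\begin{equation}\label{ode}
\dot e_{pq}=F_{pq}(E):=a_p\delta_q+a_q\delta_p-(1+\mu_p+\mu_q)e_{pq}.
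\end{equation}
Here (i) the first two terms count requests from $p$ to $q$ and from $q$ to $p$, (ii) the rates $\mu_p+\mu_q$ remove a link when either end leaves, and (iii) the rate $1$ comes from dividing by $t$. Summing gives
\begin{equation}\label{ell}
\dot\ell_p=ms_p+(ud_p-1-\mu_p)\ell_p-\nu_p(E\mu)_p,\qquad
\dot L=2m-L-2\sum_p\nu_p(E\mu)_p .
\end{equation}
The $p$th row $e_p$ of $E$ satisfies
\begin{equation}\label{row}
\dot e_p=e_pB_p+ms_p\delta,\qquad B_p=M_p-(1+\mu_p)I,
\end{equation}
where
\begin{equation}\label{M}
(M_p)_{qr}=-\mu_q\one_{q=r}+\frac{d_pa_r}{Z}+n_p\mu_q\delta_r .
\end{equation}

Let $\Phi_\tau$ be the flow, and let $\Omega_z=\{E\ge0:z\le L\le3m\}$. For $0<z<m/(1+2\mu_*)$, this set is forward invariant, and $\dot L>0$ when $L\le2z$. A solution is {\em complete} if it is defined for all real $\tau$ and stays in some $\Omega_z$. Since $\dot\ell_p\ge ms_p-(1+2\mu_*)\ell_p$, complete solutions have $\ell_p\ge ms_p/(1+2\mu_*)$.

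If $\delta$ is frozen, Eq.~(\ref{ode}) is linear with nonnegative off-diagonal coefficients. By the equation for $L$, it then contracts the entrywise $\ell^1$ norm at rate at least $1$. It therefore has a unique fixed point $E[\delta]$, and every complete solution with constant $\delta$ equals $E[\delta]$. The stationary states of Eq.~(\ref{ode}) are the matrices $E[\delta]$ for which
\begin{equation}\label{inv}
d_q\propto\delta_q/\ell_q[\delta].
\end{equation}
At least one exists, by Brouwer's theorem.

\subsection{Validity of the Rate Equation}

Define the error $\Delta_t$ by $E(t+1)-E(t)=F(E(t))/(t+1)+\Delta_t$.

\begin{theorem}\label{t1}
Almost surely, $\liminf L(t)>0$, $W_t\to0$, and the series $\sum W_t/t$ and $\sum\Delta_t$ converge. The limit points of $E(t)$ form a union of complete solutions of Eq.~(\ref{ode}).
\end{theorem}

The proof has two parts. A network without large hubs is likely to remain so, and every network has a chance of losing its large hubs.

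\begin{lemma}\label{trap}
Fix $0<z<m/(1+2\mu_*)$ and $\eta>0$. There is $w>0$ with the following property. If $t\ge1/w$ is typical, $L(t)\ge2z$ and $W_t\le w$, then with conditional probability at least $1-\eta$:
$L(j)\ge z$ for all $j\ge t$; $W_j\to0$; the series $\sum_{j\ge t}W_j/j$ and $\sum_{j\ge t}\Delta_j$ converge; and all partial sums of the latter have norm at most $\eta$.
\end{lemma}

\pf Constants $C$ depend only on the parameters and $z$. One-step expectations are conditional on the past.

{\em Step 1: the error.} Suppose $E(t)\in\Omega_z$ and the class sizes deviate by at most $2t^{2/3}$. A given node of class $q$ is deleted with probability $\mu_q/t+O(t^{-4/3})$. Let $b$ be the total degree of the deleted nodes. Then $\Ex b\le C$ and $\Ex(m+b)^2\le CtW_t$.

There are at most $m+b$ requests, and each picks node $i$ with probability at most $Ck_i/t$. The expected number that pick a deleted node or their own sender is therefore at most $C\Ex[(m+b)b]/t+C\sum_i(k_i/t)^2\le CW_t$. All other contributions are those listed in Eq.~(\ref{ode}). Hence
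\begin{equation}\label{err}
|\Ex\Delta_t|\le C(W_t+t^{-1/3})/t,\qquad \Ex|\Delta_t|^2\le CW_t/t .
\end{equation}

{\em Step 2: a weight function.} For $E\in\Omega_{z/2}$, let $U(\tau)$ solve $\dot U=UB_p(\Phi_\tau E)$ with $U(0)=I$. Its entries are nonnegative. Along the flow, all $\delta_q$ and $e_{pq}$ are bounded below by a positive constant for $\tau\ge2$. Thus $ms_p\delta\ge\iota e_p$ for some $\iota>0$. Comparison with Eq.~(\ref{row}) gives
\[
e_p(2)U(2)^{-1}U(\tau)\le e^{-\iota(\tau-2)}e_p(\tau),
\]
so $\|U(\tau)\|\le Ce^{-\iota\tau}$ uniformly in $E$. Choose $T$ with $U(T)\one\le\frac12\one$, and set $\psi_p(E)=\int_0^TU(\tau)\one\,d\tau$. This vector is smooth in $E$, and its entries lie between positive constants. Differentiating along the flow gives
\begin{equation}\label{psi}
B_p\psi_p+(D\psi_p)F=U(T)\one-\one\le-\tfrac12\one .
\end{equation}

{\em Step 3: a moment of order $\alpha=1+\epsilon$.} For $0<\epsilon<1$, put
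\[
y_{pq}=t^{-\alpha}\sum_{i\in p}k_{iq}k_i^\epsilon,\qquad S_t=\sum_i(k_i/t)^\alpha,\qquad V_t=\sum_py_p\cdot\psi_p(E(t)).
\]
Then $V_t$ is comparable to $S_t$, and $W_t\le CS_t$. Also $S_t\le3mW_t^{\epsilon/2}$.

Suppose node $i$ receives $g$ links requested by others. Compensation only replaces lost links, so its new degree satisfies $k_i'\le k_i+g$. Therefore
\[
k'_{iq}(k'_i)^\epsilon\le k'_{iq}k_i^\epsilon+\epsilon k_i^\epsilon(g+g^2/k_i).
\]
Since $g$ is conditionally binomial, $\Ex(g+g^2/k_i)\le Ck_i/t$. Setting $k'_{iq}=0$ for a deleted node, the row vector $k_{i\cdot}$ of a class-$p$ node satisfies
\[
\Ex k'_{i\cdot}\le k_{i\cdot}\big[I+(M_p-\mu_pI)/t\big]+O(k_it^{-4/3}).
\]
Sum over nodes, and include the newcomer and the change in $t^{-\alpha}$. Entrywise, and with $C$ independent of $\epsilon$,
\[
\Ex[y_p'-y_p]\le y_pB_p/t+C(\epsilon+t^{-1/3})S_t/t+Ct^{-\alpha}.
\]
Counting gains and losses in absolute value gives, in the same way, $\Ex|y_p'-y_p|\le CS_t/t+Ct^{-\alpha}$.

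We always have $|E(t+1)-E(t)|\le C(m+b)/t\le CS_t^{1/\alpha}$. When $S_t$ is small, we may therefore expand $\psi_p$ to second order inside $\Omega_{z/2}$. Equations (\ref{err}) and (\ref{psi}) give
\[
\Ex[V_{t+1}-V_t]\le-\frac{S_t}{t}\Big[\frac12-C\big(\epsilon+S_t^{1/\alpha}+t^{-1/3}\big)\Big]+Ct^{-\alpha}.
\]
Fix $\epsilon$ and $S_*$ so that the bracket exceeds $1/4$ when $S_t\le S_*$ and $t$ is large.

{\em Step 4: stopping.} Let $\vartheta$ be the first time $j\ge t$ at which $L<z$, or $S_j>S_*$, or a class size deviates by more than $2j^{2/3}$. Stopped at $\vartheta$, the process
\[
V_j+\sum_{t\le l<j}\frac{S_l}{4l}+C\sum_{l\ge j}l^{-\alpha}
\]
is a nonnegative supermartingale. Its initial value tends to zero with $w$. Hence so do the probability of stopping because $S_j>S_*$, and $\Ex\sum_{j<\vartheta}S_j/j$.

By Eq.~(\ref{err}) and Doob's inequality, the stopped series $\sum\Delta_j$ converges, and its partial sums are uniformly small with probability tending to one. Small partial sums cannot carry $L$ from $2z$ down to $z$, since the drift is positive there. Thus $\vartheta=\infty$ with probability tending to one. On that event $V_j$ converges and $\sum S_j/j<\infty$, so $S_j\to0$. \done

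\begin{lemma}\label{regen}
There is $z>0$ such that for every $w>0$ there is $\pi>0$ with the following property. From any state at a large typical time, with probability at least $\pi$, a later typical time has $L\ge2z$ and $W\le w$.
\end{lemma}

\pf We ignore rounding, and the event of probability $o(1)$ on which class sizes deviate too much.

{\em Step 1: many disjoint links.} Consider two consecutive periods of $\sigma t$ steps, with $\sigma$ a small constant. The first request of any newcomer yields a link that is still present at the end with probability at least $1-C\sigma$. By Markov's inequality, with probability at least $1-2C\sigma$, half of the first-period newcomers keep that link throughout.

Call a second-period step a success if the newcomer's first request picks a first-period node not used by an earlier success. Suppose $\sigma t/2$ first-period nodes have links and there have been fewer than $\sigma t/4$ successes. Then a success has probability at least $\sigma/C$. Apart from an event of probability $2C\sigma+o(1)$, we thus get $\sigma^2t/C'$ successes, for a constant $C'$. Their links are node-disjoint, and half of them survive with probability at least $1-2C\sigma$.

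Fix $\sigma$ small and rename the final time $t$. With probability at least $1/2$, the graph now has $z_1t$ disjoint links, where $z_1>0$ is a constant.

{\em Step 2: removing the hubs.} Call a node {\em heavy} if its degree at time $t$ exceeds $\eta t$. There are at most $3m/\eta$ heavy nodes. Arrivals and deletions do not depend on the links. Any fixed number of nodes survive until $2t$ asymptotically independently, with probabilities $2^{-\mu_q}$.

All heavy nodes are therefore deleted with probability at least $(1-2^{-\min_q\mu_q})^{3m/\eta}-o(1)$. By Chebyshev's inequality, with probability $1-o(1)$, at least $z_2t$ of the disjoint links keep both ends, where $z_2=4^{-\mu_*}z_1/2$. Condition on any history of arrivals and deletions in $(t,2t]$ with both properties. Constants below do not depend on $\eta$.

{\em Step 3: no new hubs form.} Call a node {\em doomed} if it is deleted by time $2t$. Because of the surviving links, each request picks a non-doomed node with probability at least a constant $\kappa>0$. Let $H_j$ be the total degree of the doomed nodes at time $j$, and let $b_j$ be the total degree deleted in the next step. Then
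\[
\Ex[H_{j+1}-H_j]\le2m-b_j+(1-\kappa)b_j .
\]
Hence $\Ex\sum_{t\le j<2t}b_j\le5mt/\kappa$.

Let $R_j=\sum k_i^2$, summed over all nodes except the heavy ones, so that $R_t\le3m\eta t^2$. The binomial bounds on incoming links give
\[
\Ex R_{j+1}\le R_j\,[1+C(m+b_j)/t]+m^2 .
\]
Thus $R_{2t}\exp[-C\sum_j(m+b_j)/t]$ has mean at most $3m\eta t^2+m^2t$. Two applications of Markov's inequality give $R_{2t}\le C(\eta t^2+t)$ with probability at least $1/2$. No heavy node remains, so $W_{2t}\le C(\eta+1/t)$, while $L(2t)\ge z_2$. Take $\eta$ small. \done

\noindent{\em Proof of Theorem \ref{t1}.} By the two lemmas, the conditional probability of the first assertion, given the history up to $t$, is almost surely bounded below for all large $t$. L\'evy's zero--one law shows that the assertion holds almost surely. Since $\sum\Delta_t$ converges, Gronwall's inequality gives, for each $T$,
\begin{equation}\label{track}
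\sup_{t\le j\le e^Tt}\big|E(j)-\Phi_{\ln(j/t)}E(t)\big|\to0 .
\end{equation}
The second assertion follows by the Arzel\`a--Ascoli theorem, as in Ref.~\cite{Ben}. \done

\subsection{Reachability of Stable States}\label{steer}

\begin{lemma}\label{reach}
Let the $d_q$ be constant. Suppose a compact set $\mathcal T\subset\Omega_z$ is mapped into its interior by some $\Phi_T$, and that this interior contains $E[\delta^\circ]$ for some $\delta^\circ>0$. Then, with positive probability, $E(t)\in\mathcal T$ infinitely often. Every linearly stable stationary state is the limit of $E(t)$ with positive probability.
\end{lemma}

\pf Consider an auxiliary process in which $d_q(E)=\delta_q^\circ/\ell_q$ whenever all $\ell_p\ge ms_p/(2+4\mu_*)$, extended smoothly elsewhere. Its complete solutions have $\delta=\delta^\circ$. By Theorem \ref{t1}, it converges almost surely to $E[\delta^\circ]$, with $W_t\to0$.

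Any finite history that is possible for the auxiliary process is possible for the original one. So, with positive probability, the original process is in $\mathcal T$ at a large typical time with $W_t$ as small as we wish. By Lemma \ref{trap} and Gronwall's inequality, it then returns to $\mathcal T$ after every successive multiplication of time by $e^T$, with positive probability.

For a linearly stable state, take $\mathcal T$ to be a small ellipsoid around it on which $\Phi_T$ is a contraction. Equation (\ref{track}) then gives convergence. \done

\section{Degree Distributions of the Classes}\label{deg}

Fix a stationary state. For each class $p$, define a continuous-time branching process $\xi_p(\tau)$ with $Q$ types. Its particles stand for the links of one node, typed by the class of the other end. (i) It starts with $m$ particles whose types are drawn independently from $\delta$. (ii) Every particle begets one of type $r$ at rate $d_pa_r/Z$. (iii) A particle of type $q$ dies at rate $\mu_q$, and with probability $n_p$ is replaced by one whose type is drawn from $\delta$.

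The mean generator of this process is $M_p$, whose off-diagonal entries are positive. Let $\beta_p$ be its Perron eigenvalue, with right eigenvector $v>0$. Write $|\xi_p|$ for the number of particles.

\begin{theorem}\label{t2}
Almost surely on the event that $E(t)$ converges, its limit is stationary and the fraction of class-$p$ nodes with degree $k$ converges to
\begin{equation}\label{Pk}
P_p(k)=(1+\mu_p)\int_0^\infty e^{-(1+\mu_p)\tau}\,\Pb(|\xi_p(\tau)|=k)\,d\tau .
\end{equation}
If $\beta_p>0$, then $\sum_{j\ge k}P_p(j)\sim A_pk^{1-\gamma_p}$, where $0<A_p<\infty$ and
\begin{equation}\label{gamma}
\gamma_p=1+\frac{1+\mu_p}{\beta_p}>2 .
\end{equation}
If $\beta_p\le0$, all moments of $P_p$ are finite, and we write $\gamma_p=\infty$.
\end{theorem}

\pf The limit is stationary by Theorem \ref{t1}. Fix $R\ge m$. Call a node {\em clean} if its degree has never exceeded $R$ and it has never had two links to the same neighbor.

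By Theorem \ref{t1}, the maximum degree is $o(t)$. Hence a newcomer is clean with probability $1-o(1)$. For a clean node, the probability in one step of a double link, a failed request, or two separate changes is $o(1/t)$. For example, a neighbor $j$ issues $O(k_j/t)=o(1)$ requests on average, and each picks the node with probability $O(R/t)$. The remaining transitions have probabilities $t^{-1}$ times the rates of $\xi_p$, up to $o(1/t)$.

Let $x(t)$ be the finite vector of the numbers of clean class-$p$ nodes with each neighbor vector, divided by $t$. It is a stochastic approximation to
\[
\dot x=s_p\pi_0+x(\mathcal G_R-1-\mu_p).
\]
Here $\pi_0$ is the initial law of $\xi_p$, and $\mathcal G_R$ is its generator killed above $R$ particles. The drift error is $o(1/t)$. The noise has conditional variance $O(W_t/t)$, which is summable. The linear equation is stable, so
\[
x(t)\to s_p\pi_0(1+\mu_p-\mathcal G_R)^{-1}.
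\]
Divide by $N_p(t)/t\to s_p/(1+\mu_p)$ and let $R\to\infty$. The lower limit of each degree fraction is then at least $P_p(k)$. Both families sum to one, so the fractions converge.

For the tail, drop the index $p$ and put $\lambda=1+\mu_p$. Jumps are bounded and rates are linear in the population, so for integers $j\ge1$,
\[
\frac{d}{d\tau}\Ex(v\cdot\xi)^j\le j\beta\,\Ex(v\cdot\xi)^j+C_j\Ex(v\cdot\xi)^{j-1},
\]
with no last term when $j=1$. By induction, $\Ex|\xi|^j=O(e^{j\beta\tau})$ if $\beta>0$. If $\beta\le0$, the growth is at most polynomial, so all moments of (\ref{Pk}) are finite.

Let $\beta>0$. For an irreducible supercritical branching process with bounded offspring, $e^{-\beta\tau}|\xi(\tau)|$ converges almost surely to a limit $\Xi$ that is positive with positive probability \cite[Sec.~V.7]{AN}. Substituting $\tau=\beta^{-1}\ln k+x$ in (\ref{Pk}) gives
\[
k^{\lambda/\beta}\sum_{j\ge k}P(j)\to\lambda\int_{-\infty}^\infty e^{-\lambda x}\,\Pb(\Xi\ge e^{-\beta x})\,dx=\Ex\,\Xi^{\lambda/\beta}.
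\]
Dominated convergence applies with the bound $e^{-\lambda x}\min(1,Ce^{j\beta x})$, where $j>\lambda/\beta$.

Finally, multiplying the stationary form of Eq.~(\ref{row}) by $v$ gives $(\lambda-\beta)\,e_p\cdot v=ms_p\,\delta\cdot v>0$. Hence $\gamma_p>2$. \done

\section{Uniform Attraction, Stability or Responsiveness}\label{uniq}

\begin{theorem}\label{t3}
The stationary state is unique in each of the following cases.

(a) All $d_q$ are equal. Then $e_{pq}=\ell_p\ell_q/L$, and
\[
\ell_p=\frac{ms_p}{\frac12+\mu_p-n_p\bar\mu},\qquad\beta_p=\tfrac12+n_p\bar\mu,
\]
where $\bar\mu$ is the unique root, with all denominators positive, of
\begin{equation}\label{mubar}
\sum_p\frac{s_p(\mu_p-\bar\mu)}{\frac12+\mu_p-n_p\bar\mu}=0 .
\end{equation}
The state is linearly stable. It is the almost sure limit if $Q\le2$ or if the $n_q$ are equal.

(b) All $\mu_q$ are equal, or all $n_q=1$. Then $\beta_p=ud_p-\nu_p\mu_p$, where $u$ is the unique root, with all denominators positive, of
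\begin{equation}\label{ueq}
\sum_p\frac{s_p(1+2\nu_p\mu_p)}{1+\mu_p+\nu_p\mu_p-ud_p}=2 .
\end{equation}
The state is linearly stable and is the almost sure limit.

(c) All $n_q=0$. Put $K_{pq}=(1+\mu_p+\mu_q)^{-1}$. Then $\delta$ and $Z/m$ are the Perron vector and Perron root of the matrix with entries $d_p[s_pK_{pq}+\one_{p=q}(Ks)_p]$.

Wherever almost sure convergence is asserted, it persists under all small perturbations of the parameters. It also holds for any given $s,d,n$ when the deletion rates are small enough.
\end{theorem}

By Theorem \ref{t1}, almost sure convergence follows once the stationary state is the only complete solution. Case (c) is immediate: $E[\delta]$ has entries $mK_{pq}(s_p\delta_q+s_q\delta_p)$, so Eq.~(\ref{inv}) is the stated eigenvalue problem. We now prove the other claims.

\subsection{Uniform Stability or Perfect Compensation}\label{lyap}

In case (b), $\nu_p(E\mu)_p=\nu_p\mu_p\ell_p$. Equation (\ref{ell}) then takes the form
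\begin{equation}\label{closed}
\dot\ell_p=ms_p+(ud_p-\kappa_p)\ell_p,\qquad\sum_p(\dot\ell_p+h_p\ell_p)=2m,
\end{equation}
with $\kappa_p=1+\mu_p+\nu_p\mu_p$ and $h_p=1+2\nu_p\mu_p$. Stationarity gives Eq.~(\ref{ueq}), whose left side increases with $u$. The matrix $M_p$ has constant row sums $ud_p-\nu_p\mu_p$, and this is therefore $\beta_p$.

Mark stationary values by a star, and put $x_p=\ell_p/\ell_p^*$ and $r_p=ms_p/\ell_p^*$. Then (\ref{closed}) reads
\[
u-u^*=\frac{\dot x_p+r_p(x_p-1)}{d_px_p}\quad\text{for each }p,\qquad
\sum_p\ell_p^*[\dot x_p+h_p(x_p-1)]=0 .
\]
Multiply the second relation by $u-u^*$, using the $p$th expression for it in the $p$th term. This gives
\[
\frac{d}{d\tau}\sum_p\frac{\ell_p^*(r_p+h_p)}{d_p}(x_p-1-\ln x_p)
=-\sum_p\frac{\ell_p^*}{d_px_p}\big[\dot x_p^2+r_ph_p(x_p-1)^2\big].
\]
The sum on the left thus decays exponentially while $x$ stays in a compact subset of $(0,\infty)^Q$. On a complete solution it must vanish. Then $\delta$ is constant and $E=E[\delta]$. The same decay, together with the contraction at frozen $\delta$, gives exponential and hence linear stability.

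\subsection{Uniform Attraction}

{\em Correlations vanish.} Put $\Gamma=E-\ell\ell^{\mathsf T}/L$. Since $\delta=\ell/L$, differentiation gives
\[
\dot\Gamma=J\Gamma+\Gamma J^{\mathsf T}-\Gamma,\qquad J=\delta\mu^{\mathsf T}-\mathrm{diag}(\mu).
\]
The matrix $J$ has nonnegative off-diagonal entries and zero column sums. So the $\ell^1$ norm of $\Gamma$ decays at least as fast as $e^{-\tau}$, and complete solutions have $\Gamma=0$. With $\bar\mu=\mu\cdot\delta$, Eq.~(\ref{ell}) then becomes
\begin{equation}\label{red}
\dot\ell_p=ms_p+\big(g-\tfrac12-\mu_p+n_p\bar\mu\big)\ell_p,\qquad g=\frac{\dot L}{2L}.
\end{equation}

{\em The stationary state.} Setting $g=0$ gives $\ell_p=ms_p/r_p$, where $r_p=\frac12+\mu_p-n_p\bar\mu>0$. The definition of $\bar\mu$ then gives Eq.~(\ref{mubar}). Its $p$th term has derivative $-s_p(\frac12+\nu_p\mu_p)/r_p^2<0$, so the root is unique. Moreover $a_r=(\frac12+\mu_r)\ell_r$, and hence $\delta M_p=(\frac12+n_p\bar\mu)\delta$. A positive left eigenvector identifies $\beta_p$.

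{\em Linear stability.} If the $n_q$ are equal, Eq.~(\ref{red}) has the form (\ref{closed}), with $d_p=1$, $\kappa_p=\frac12+\mu_p$, and $g+n\bar\mu$ in place of $u$. Section \ref{lyap} then gives both stability and convergence. Assume therefore that the $n_q$ are unequal, and write $\av{\cdot}$ for the average under the stationary $\delta$.

Consider a mode of (\ref{red}) with eigenvalue $\lambda$, where $\mathrm{Re}\,\lambda\ge0$ and, without loss of generality, $\mathrm{Im}\,\lambda\ge0$. Let $\zeta_p$ be the relative perturbation of $\ell_p$, and $\omega$ the perturbation of $\bar\mu$. Then
\[
(\lambda+r_p)\zeta_p=n_p\omega+g,\qquad2g=\lambda\av\zeta,\qquad\omega=\av{(\mu-\bar\mu)\zeta}.
\]
Since $\mu_p-\bar\mu=r_p-\frac12-\nu_p\bar\mu$, the last relation becomes
\begin{equation}\label{con}
\av\nu\omega+g+\av{(\tfrac12+\nu\bar\mu)\zeta}=0 .
\end{equation}
If $\lambda=0$, then $g=0$ and $\zeta_p=n_p\omega/r_p$, so (\ref{con}) forces $\omega=0$. Otherwise put
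\[
f_p=\frac{\lambda}{\lambda+r_p},\qquad A=\av{nf},\qquad A'=\av{\nu f},\qquad\theta=\frac{A}{2-A-A'} .
\]
Then $g=\theta\omega$, and (\ref{con}) becomes
\begin{equation}\label{char}
\omega\big[\lambda(\av\nu+\theta)+\theta+\bar\mu(\av{n\nu f}+\theta A')\big]=0 .
\end{equation}
For real $\lambda>0$, the bracket is positive.

Now let $\mathrm{Im}\,\lambda>0$. Each $f_p$ lies in the convex half-disc $\{w:\mathrm{Re}\,w\ge|w|^2,\ \mathrm{Im}\,w\ge0\}$. So do $A$, $A'$, $A+A'$ and $\av{n\nu f}$. It follows that $\mathrm{Im}\,\theta\ge0$. Next,
\[
\frac1{\theta A'}=\frac1A\Big(\frac1{A'}-1\Big)+\frac1{A'}\Big(\frac1A-1\Big),
\]
and all four factors lie in the closed fourth quadrant. Hence $\mathrm{Im}(\theta A')\ge0$. Finally $|2-A-A'|\ge1$, and
\[
|2-A-A'|^2\,\mathrm{Re}\,\theta\ge|A|^2-|A||A'|\ge-|A'|^2/4\ge-\av\nu^2/4 .
\]
Thus $\mathrm{Re}(\av\nu+\theta)>0$, and the bracket in (\ref{char}) has positive imaginary part. In every case $\omega=0$, and then $g=0$ and $\zeta=0$. Together with the decay of $\Gamma$, this proves linear stability.

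{\em Two classes.} In the variables $y=\ell/\sqrt L$, Eq.~(\ref{red}) reads
\[
\dot y_p=\frac{ms_p}{y_1+y_2}-(\tfrac12+\mu_p-n_p\bar\mu)y_p .
\]
Multiplied by $(y_1+y_2)/(y_1y_2)$, this vector field has divergence
\[
-\frac{ms_1}{y_1^2y_2}-\frac{ms_2}{y_1y_2^2}-\frac{\frac12+\nu_1\mu_1}{y_2}-\frac{\frac12+\nu_2\mu_2}{y_1}<0 .
\]
Dulac's criterion excludes periodic orbits. The only equilibrium is a sink, so it cannot lie in the backward limit set of another solution. By the Poincar\'e--Bendixson theorem, there is no other complete solution.

\subsection{Perturbations and Comparison with Mean-Field Exponents}

Suppose a linearly stable state is the only complete solution. Then one time-$T$ map sends all of $\Omega_z$ into the interior of a small invariant ellipsoid on which the flow contracts. This property survives small changes of the parameters. Section \ref{lyap} applies to Eq.~(\ref{ode}) also at $\mu=0$, which gives the claim about small deletion rates. This completes the proof of Theorem \ref{t3}. \done

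Case (b) contains the exponents predicted in Ref.~\cite{SR04} and in Sec.~III of Ref.~\cite{SR05}. For instance, one class gives $\gamma=1+2/(1-c+2nc)$.

Case (a) is the setting of Sec.~IV of Ref.~\cite{SR05}, and here the results differ. That calculation lets a neighbor leave at the node-averaged rate $c/(1-c)$, where $c=\sum_qc_q$. The correct rate is the link-averaged $\bar\mu$. For example, when all $n_q=0$, the mean degree of class $p$ is $m(1+\mu_p)/(\frac12+\mu_p)$, which decreases with $\mu_p$. So $\bar\mu<c/(1-c)$ whenever the lifetimes differ. The exact phase boundary under uniform attraction is
\begin{equation}\label{bdry}
\gamma_p<3\iff\mu_p<2n_p\bar\mu .
\end{equation}

\section{Coexisting Phases and Non-Convergence}\label{phases}

Non-uniqueness is visible in a small example. Take $n=(1,0)$, $s_1=s_2$ and $\mu=(9,0)$. Up to a common factor, $E[\delta]$ has entries
\[
e_{11}=\frac{2\delta_1}{1+18\delta_2},\qquad e_{12}=\frac1{10}\Big(\frac{19\delta_2}{1+18\delta_2}+\delta_1\Big),\qquad e_{22}=2\delta_2 .
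\]
By Eq.~(\ref{inv}), it is stationary when $d_1/d_2=\delta_1\ell_2/(\delta_2\ell_1)$. At $\delta_2=0^+,\frac1{20},\frac12,1^-$, the right side equals $\infty,\frac{931}{229},\frac{229}{49},0$. So $d_1/d_2=9/2$ gives at least three stationary states, and these persist for small $\mu_2>0$.

The mechanism is a positive feedback. A link inside class 1 is repaired whichever end leaves. A link from class 1 to class 2 disappears when its short-lived end leaves. Class 1 therefore keeps its links only if it already attracts most requests.

In the proofs below we first use boundary values of the parameters, such as $\mu_2=0$, at which Eq.~(\ref{ode}) is still smooth. We then perturb to admissible values. Scaling all $ms_q$ by a constant only scales $E$, so we set $m=1$ and need not normalize $s$.

We use two standard facts about smooth systems $\varepsilon\dot X=f(X,x,\varepsilon)$, $\dot x=g(X,x,\varepsilon)$ \cite[Ch.~11]{Khalil}. The {\em reduced system} is obtained by setting $\varepsilon=0$ and solving $f=0$ for the fast variable $X$. Assume that $\partial_Xf$ is stable at this solution. (i) A linearly stable equilibrium of the reduced system continues to a linearly stable equilibrium for small $\varepsilon>0$. (ii) By Tikhonov's theorem, solutions that start near the solution of $f=0$ converge to reduced solutions at each fixed positive time, uniformly over compact sets of initial data.

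\subsection{Random Exponents}

\begin{theorem}\label{t4}
Let $Q\ge2$ and $\eta>0$, and let $n\in[0,1]^Q$ be different from $(0,\dots,0)$ and $(1,\dots,1)$. There is a nonempty open set of parameters $(s,c,d)$ with two linearly stable stationary states. From every initial graph, each is the limit with positive probability. Some class has $\gamma<2+\eta$ in one state and $\gamma>1/\eta$ in the other.
\end{theorem}

By Theorem \ref{t3}, the two excluded vectors are true exceptions.\medskip

\pf After relabeling, either (A) $0<n_2<1$, or (B) $n_1=1$ and $n_2=0$. Consider first classes 1 and 2 alone, with
\[
\mu=(1/\varepsilon,0),\qquad d=(1/\varepsilon,1/h).
\]
Take $s=(1,0)$ in case (A), and $s=(\frac12,\frac12)$ in case (B). We fix $h$ small and then take $\varepsilon$ small. Put $X=e_{11}/\varepsilon$, $Y=e_{12}/\varepsilon$ and $x=e_{22}$. Equation (\ref{ode}) becomes
\[
\varepsilon\dot X=2a_1\delta_1-(2+\varepsilon)X,\qquad
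\varepsilon\dot Y=a_1\delta_2+a_2\delta_1-(1+\varepsilon)Y,\qquad
\dot x=2a_2\delta_2-x,
\]
where $a_1=s_1+n_1X$, $a_2=s_2+n_2Y$ and $\delta_1/\delta_2=h(X+Y)/(x+\varepsilon Y)$.

{\em A state in which class 2 attracts the requests.} At $\varepsilon=h=0$, the point $X=0$, $Y=s_1$, $x=2(s_2+n_2s_1)>0$ is an equilibrium. The fast eigenvalues are $-2$ and $-1$, and the reduced eigenvalue is $-1$. These signs persist for small $h$, so fact (i) gives a linearly stable state.

In case (A), $s_2=0$, so the positive row $e_2$ satisfies $e_2B_2=0$. Hence $\beta_2/(1+\mu_2)=1$. In case (B), $M_1$ has constant row sums, and Eq.~(\ref{row}) gives
\begin{equation}\label{ratio}
\frac{\beta_1}{1+\mu_1}=1-\frac{s_1}{(1+\mu_1)\ell_1}.
\end{equation}
Here $(1+\mu_1)\ell_1=(1+\varepsilon)(X+Y)$ is close to $s_1$, so the ratio is close to $0$.

{\em A state in which class 1 attracts the requests, case (A).} The point $e_{12}=e_{22}=0$, $e_{11}=2/(1+2\nu_1/\varepsilon)$ is stationary. The Jacobian there is triangular, with diagonal entries
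\[
-1-2\nu_1/\varepsilon,\qquad(1+\varepsilon/2)/h-1-\nu_2/\varepsilon,\qquad-1 .
\]
All are negative for small $\varepsilon$. The eigenvalues of $M_2$ are $0$ and $(1+\varepsilon/2)/h-\nu_2/\varepsilon<0$. Thus $\beta_2=0$.

{\em The same, case (B).} Use the variables $e_{11},Y,x$. The right sides are smooth at $\varepsilon=0$ when $e_{11}>0$, and up to $O(\varepsilon)$ they are
\[
\dot e_{11}=2s_1-e_{11}-2x/h,\qquad\varepsilon\dot Y=x/h+s_2-Y,\qquad\dot x=-x .
\]
Fact (i) gives a linearly stable state near $(2s_1,s_2,0)$. Now $(1+\mu_1)\ell_1\to\infty$, so the ratio (\ref{ratio}) tends to $1$.

{\em Admissible parameters.} Give any further classes $s_q=d_q=\mu_q=0$. Their rows vanish at both states, and in the linearization they form a closed block that decays at rate at least $1$. They add only zero eigenvalues to $M_1$ and $M_2$.

Now move all vanishing $s_q$, $d_q$ and $\mu_q$ to small positive values. Both states persist and remain linearly stable. They remain nonnegative, because each attracts a neighborhood that meets the forward invariant cone $E\ge0$. The leading eigenvalues vary continuously. So $\beta/(1+\mu)$ is arbitrarily close to $1$ in one state, and below an arbitrarily small positive number in the other. Lemma \ref{reach} and Theorem \ref{t2} finish the proof. \done

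\subsection{Networks That Never Settle}

\begin{theorem}\label{t5}
There is a nonempty open set of parameters with $Q=3$ for which, from every initial graph, the vector of mean class degrees fails to converge with positive probability.
\end{theorem}

\pf Let $\sigma=29/10$, and let $\kappa>0$ be small. Take
\[
n=(\tfrac34,0,1),\qquad\mu=(\varepsilon^{-2},0,0),\qquad d=(\varepsilon^{-2},\varepsilon^{-1},\tfrac43),\qquad s=(1,\varepsilon\sigma/2,\varepsilon\kappa).
\]

{\em Step 1: reduction to the plane.} The variables
\[
X=\frac{e_{11}}{\varepsilon^2},\quad Y=\frac{e_{12}}{\varepsilon^2},\quad V=\frac{e_{13}}{\varepsilon^3},\quad x=\frac{e_{22}+e_{23}}\varepsilon,\quad y=\frac{e_{23}+e_{33}}\varepsilon
\]
obey a closed system. Put $a=1+\frac34X$, $Z=X+Y+x$ and $\theta=(X+Y)/Z$. Up to smooth terms of order $\varepsilon$, the system is
\begin{align*}
\varepsilon^2\dot X&=2(a\theta-X),&\dot x&=(\sigma+\kappa+V)(1-\theta)-x,\\
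\varepsilon^2\dot Y&=a(1-\theta)-Y,&\dot y&=(\kappa+V)(1-\theta)-y,\\
\varepsilon^2\dot V&=\tfrac43ay/Z+(\kappa+V)\theta-V.
\end{align*}
At a zero of the three fast equations, $a=X+Y=\theta Z$ and
\[
x=\chi(\theta):=\frac{4(1-\theta)}{\theta(4-3\theta)} .
\]
The function $\chi$ is a decreasing bijection from $(0,1)$ to $(0,\infty)$. So each $(x,y)$ in the open quadrant has one fast equilibrium.

This equilibrium is stable. The eigenvalue for $V$ is $\theta-1$. With $\rho=\theta(1-\theta)$, the $(X,Y)$ block is
\[
\begin{pmatrix}2(\frac34\theta+\rho-1)&2\rho\\ \frac34(1-\theta)-\rho&-1-\rho\end{pmatrix},
\]
which has negative trace and determinant $2[1-\frac34(\theta+\rho)]>0$. The reduced system is
\begin{equation}\label{plane}
\dot x=\sigma(1-\theta)+\kappa+\tfrac43\theta y-x,\qquad\dot y=\kappa+(\tfrac43\theta-1)y,\qquad\theta=\chi^{-1}(x).
\end{equation}

{\em Step 2: the only equilibrium repels.} Equilibria of (\ref{plane}) satisfy
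\[
y=\chi(\theta)-\sigma(1-\theta),\qquad\kappa=(1-\tfrac43\theta)\,y .
\]
Since $\chi(\theta)\ge3(1-\theta)$, they have $\theta<3/4$ and $y\ge1/40$. For small $\kappa$, this forces $\theta$ close to $3/4$, where $(1-\frac43\theta)y$ has a simple zero. So there is exactly one equilibrium, $P$.

As $\kappa\to0$, we have $\theta\to3/4$, $y\to31/840$ and $\chi'\to-1216/441$. The Jacobian at $P$ satisfies
\[
\mathrm{trace}\to-1+\frac{\sigma-\frac43y}{|\chi'|}=\frac{103}{3040}>0,\qquad\det\to\frac{4y}{3|\chi'|}>0 .
\]
Fix $\kappa$ so small that $P$ is a source.

{\em Step 3: a trapping region.} In (\ref{plane}), $\dot x\ge\kappa-x$ and $\dot y\ge\kappa-y$. The difference obeys $\frac{d}{d\tau}(x-y)=\sigma(1-\theta)-(x-y)$, so eventually $-1\le x-y\le\sigma+1$. Since $\theta x\le1$, we then have $\theta y\le2$ and $\dot y\le\kappa+\frac83-y$. Thus one compact rectangle in the open quadrant absorbs all orbits.

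Take a larger rectangle, and remove from it an arbitrarily small open ellipse around $P$ across which the flow points outward. The resulting compact set $\mathcal K$ contains no equilibrium. It is mapped into its interior by the time-$T$ map, for large $T$.

Let $\mathcal T$ consist of the matrices $E\ge0$ with $(x,y)\in\mathcal K$ and with $(X,Y,V)$ within distance $r$ of the fast equilibrium. The small radius $r$ can be chosen uniformly over the whole rectangle, before the ellipse is chosen. By fact (ii), for small $\varepsilon$, the map $\Phi_T$ sends $\mathcal T$ into its interior. Moreover $\mathcal T$ contains no stationary state, because the limiting right sides have no common zero on it.

{\em Step 4: the region is reachable.} Take $\delta^\circ=(\theta_P,\,1-\theta_P-\varepsilon\omega,\,\varepsilon\omega)$, where $\theta_P$ is the value of $\theta$ at $P$. As $\varepsilon\to0$, the scaled coordinates of $E[\delta^\circ]$ converge. Their limit solves the five stationary equations with $\theta$ frozen and with $\frac43y/Z$ replaced by $\omega$. In particular, $y=\kappa+a\omega$.

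For one value of $\omega$, this limit is $P$ together with its fast equilibrium. For a slightly different value, it has $(x,y)\ne P$ and lies within $r/2$ of the fast equilibrium. Choose the ellipse small enough to exclude this point. Then $E[\delta^\circ]$ is interior to $\mathcal T$ for small $\varepsilon$.

All these properties survive small changes of the parameters, including the change to $\mu_2,\mu_3>0$. By Lemma \ref{reach}, $E(t)\in\mathcal T$ infinitely often with positive probability. If the mean degrees converged on this event, then $\ell$ and $\delta$ would converge. By Theorem \ref{t1}, $E(t)$ would then converge to a stationary state $E[\delta]$ in $\mathcal T$, which is impossible. \done

\section{Concluding Remarks: Consequences for P2P Protocols}\label{conc}

The results give a designer both a recipe and a warning. For any desired split $\delta$ of requests among the classes, Eq.~(\ref{inv}) gives acceptance probabilities that make it stationary, and Eq.~(\ref{gamma}) gives the resulting exponents. If every node accepts every request, the state is unique and stable, and Eq.~(\ref{bdry}) tells which classes are heavy tailed.

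The warning concerns protocols that combine unequal lifetimes, selective acceptance and compensation. Their outcome can depend on early history, however long the network runs. In particular, a small population of long-lived super-nodes may become the core in one run and remain marginal in another. The proof of Lemma \ref{reach} supplies a remedy when the class degrees can be monitored: the feedback $d_q\propto\delta_q^\circ/\ell_q$ drives the network to $E[\delta^\circ]$ almost surely.

Several questions remain open. We have not treated $n_q>1$, which Ref.~\cite{SR05} also explores and for which the number of links can grow faster than linearly. For uniform attraction with $Q\ge3$ and general $n$, we have shown that the stationary state is the only possible limit and is reached with positive probability, but not that it is reached almost surely. In case (c) of Theorem \ref{t3}, we have shown only uniqueness in general. Finally, Theorems \ref{t4} and \ref{t5} use widely separated lifetimes, and we do not know the full extent of the regions they describe.

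\end{document}
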